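\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thmI}{Theorem}
\newtheorem{defnI}[thmI]{Definition}
\newtheorem{constrI}[thmI]{Construction}
\newtheorem{corI}[thmI]{Corollary}
\newtheorem{propI}[thmI]{Proposition}
\newtheorem{question}{Question}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\mathfrak t}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\hto}{\rightsquigarrow}

\title{Liouville structures for $C^0$-foliations\\ and their invariance under semi-conjugacy}
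\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowden and Massoni proved that the Liouville structure on $[-1,1]\times M$ attached to a hypertaut $C^1$-foliation of a closed $3$-manifold is invariant under topological conjugacy. We remove both the regularity of the foliation and the invertibility of the map. Every cooriented $C^0$-foliation without invariant transverse measure has a canonical Liouville thickening. Every continuous self-map of nonzero degree which sends leaves to leaves is homotopic to a covering which matches the thickenings, up to sign and homotopy. An example shows that this fails in degree zero. Together these results answer a question of Bowden and Massoni.

Our definition uses contact approximations which follow the leaves, and not just their tangent planes. This is unavoidable: arbitrary contact approximations give a well-defined Liouville structure for all hypertaut foliations with $\omega$-continuous tangent plane field if and only if the modulus $\omega$ satisfies Osgood's condition.
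\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Foliations of $3$-manifolds tend to come with little regularity. Those built from sutured hierarchies, branched surfaces or group actions often have a tangent plane field which is only continuous. They are also naturally compared by non-invertible maps, such as the one which undoes the Denjoy blow-up of a leaf. One would therefore like invariants of foliations to make sense in class $C^0$, and to survive such maps.

\paragraph{Invariants from contact topology.}
Eliashberg and Thurston~\cite{ET} approximated $C^2$-foliations by contact structures of both signs. Bowden~\cite{Bow} and Kazez--Roberts~\cite{KR} extended this to $C^0$-foliations. Vogel~\cite{Vog} showed that, with a few exceptions, the approximations of a $C^2$-foliation are unique up to isotopy. For a hypertaut foliation, the two approximations bound a Liouville structure on $[-1,1]\times M$~\cite{Mas}. The main theorem of Bowden and Massoni~\cite{BM} states that for $C^1$-foliations this structure is well defined, and is invariant under foliated homeomorphisms.

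\paragraph{Two remaining problems.}
Bowden and Massoni ask what happens under \emph{semi-conjugacies}, by which they mean continuous surjections sending leaves to leaves~\cite[Question~1]{BM}. They also raise the possibility that their construction is well defined for $C^0$-foliations~\cite[\S5.1]{BM}. Their results on Anosov flows have since been taken further by Gu--Shi~\cite{GS} and Bowden--Colin~\cite{BC}, and Massoni--Zung~\cite{MZ} have extended the correspondence between $C^0$-foliations and contact pairs to manifolds with boundary; see also the survey~\cite{Sur}. To our knowledge the two problems above have remained open. We settle both.

\begin{center}
\emph{\textbf{Standing assumptions.} The manifolds $M$, $M_0$, $M_1$ are smooth, closed, connected, oriented and of dimension three. Foliations and plane fields are cooriented. Unless stated otherwise, a foliation is of class $C^0$: its leaves are $C^1$ and tangent to a continuous plane field.}
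\end{center}

\subsection{Liouville structures arising from \texorpdfstring{$C^0$}{C0}-foliations}

A $2$-form \textbf{dominates} a plane field if it is positive on it.

\begin{defnI}
A foliation $\F$ is \textbf{hypertaut} if $T\F$ is dominated by a smooth exact form $d\beta$. It is \textbf{topologically hypertaut} if it has no nonzero holonomy invariant transverse measure.
\end{defnI}

The first condition implies the second, since an invariant transverse measure defines a closed current. For $C^1$-foliations the two are equivalent~\cite{Sul}. It is convenient to separate the construction of~\cite{BM} from the foliation.

\begin{constrI}\label{constr}
An \textbf{exact triple} $(\beta,\xi_-,\xi_+)$ consists of a $1$-form, a negative contact structure and a positive contact structure, such that $d\beta$ dominates $\xi_\pm$. Choose a $1$-form $\alpha$ with $\alpha\wedge d\beta>0$. For small $\epsilon>0$, the form $\beta+\epsilon t\alpha$ on $[-1,1]_t\times M$ is a primitive of a weak symplectic filling of $(-M,\xi_-)\sqcup(M,\xi_+)$. Homotopy classes of such pre-Liouville structures are in natural bijection with homotopy classes of Liouville structures, by Eliashberg~\cite{Eli} and~\cite[\S4]{BM}. A homotopy class of exact triples thus determines a Liouville structure up to homotopy, with boundary contact structures $\xi_\pm$.
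\end{constrI}

This construction commutes with orientation-preserving finite coverings. Bowden and Massoni apply it to arbitrary contact structures close to $T\F$. But a continuous plane field does not determine its leaves~\cite{BF}, so we ask for more.

\begin{defnI}
A sequence of plane fields $\xi^n$ is a \textbf{faithful approximation} of $\F$ if $\xi^n\to T\F$ uniformly, and every uniform limit of arcs tangent to the $\xi^n$ with uniformly bounded speed, along any subsequence, lies in a leaf of $\F$.
\end{defnI}

The second condition is automatic when $\F$ is $C^1$ or $T\F$ is Lipschitz.

\begin{thmA}[The canonical thickening]\label{thm:A}
There is a unique way to assign a homotopy class of exact triples $\tr(\F)$ to every topologically hypertaut foliation so that the following hold.
\begin{enumerate}
\item If $d\beta$ dominates $T\F$, then $\F$ has faithful contact approximations $\xi^n_\pm$ of both signs. For any choice of these, $(\beta,\xi^n_-,\xi^n_+)\in\tr(\F)$ for all large $n$.
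\item Topologically isotopic foliations have the same class.
\end{enumerate}
\end{thmA}

The resulting Liouville structure $\lambda_\F$ is the \textbf{Liouville thickening} of $\F$. For $C^1$-foliations it is the one defined in~\cite{BM}. By item~2 and Calegari's smoothing of leaves~\cite{Cal1}, it makes sense even for topological foliations with no tangent plane field. Writing $-\F$ for $\F$ with the opposite coorientation, we have $\lambda_{-\F}=-\lambda_\F$.

A continuous map $f:(M_0,\F_0)\to(M_1,\F_1)$ is \textbf{foliated} if it sends each leaf into a leaf. It is \textbf{monotone} if, in addition, the induced maps between local leaf spaces are nondecreasing. Our main result is the following.

\begin{thmA}[Naturality under semi-conjugacy]\label{thm:B}
Let $\F_0$ and $\F_1$ be topologically hypertaut $C^0$-foliations on $M$, and let $f:(M,\F_0)\to(M,\F_1)$ be a foliated map of nonzero degree. Then $f$ is homotopic to a smooth covering $\widetilde f$ such that
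\[
(\iota\times\widetilde f)^*\lambda_{\F_1}\ \text{ is Liouville homotopic to }\ \pm\lambda_{\F_0},\qquad \iota(t)=\operatorname{sign}(\deg f)\,t .
\]
If $\deg f>0$, then in fact $\widetilde f^*\tr(\F_1)=\tr(\pm\F_0)$, and the sign is $+$ when $f$ is monotone. If $\deg f=\pm1$ then $\widetilde f$ is a diffeomorphism, and it is isotopic to $f$ when $f$ is a homeomorphism.

The same holds for any $\pi_1$-injective foliated map between two different manifolds.
\end{thmA}

The map $f$ may collapse and fold, both along the leaves and across them. The case of a homeomorphism between $C^1$-foliations is the main theorem of~\cite{BM}. Since $\tr(\F)$ records the homotopy class of the positive contact pair $(\xi_-,\xi_+)$, the theorem also covers the part of their question about contact pairs. It implies that $\lambda_\F$ is unchanged by Denjoy blow-up, and more generally that it only depends on a group action.

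\begin{corI}\label{cor:leaf}
Let $\F_0$, $\F_1$ be topologically hypertaut foliations on $M$, and let $\LL_0$, $\LL_1$ be the leaf spaces of their lifts to $\widetilde M$. If some continuous map $\LL_0\to\LL_1$ is equivariant with respect to an automorphism of $\pi_1(M)$, then $\lambda_{\F_1}$ is deformation equivalent to $\pm\lambda_{\F_0}$.
\end{corI}

The proofs have two independent ingredients. They replace the smoothing theorem and the uniqueness theorem of~\cite{BM}, neither of which is used here.

\subsubsection{Smoothing foliated maps}

We call $\F$ a \textbf{Lipschitz foliation} if $T\F$ is Lipschitz, and its plaques are smooth and vary continuously in the $C^\infty$ topology. Every foliation is isotopic to one of these (Proposition~\ref{prop:model}).

\begin{thmI}\label{thm:smooth}
Let $f:(M_0,\F_0)\to(M_1,\F_1)$ be a foliated homotopy equivalence between topologically hypertaut foliations, with $\F_0$ Lipschitz. After possibly reversing the coorientation of $\F_0$, there are diffeomorphisms $f_n$ homotopic to $f$, and $C^0$-neighborhoods $\mathcal V_n$ of $T\F_0$, such that $(f_n)_*\eta_n$ is a faithful approximation of $\F_1$ for any choice of $\eta_n\in\mathcal V_n$. No reversal is needed if $f$ is monotone.
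\end{thmI}

We remove the transverse folds of $f$ by a large-scale argument in the universal cover. The leafwise folds are then removed with Candel's uniformization and the Douady--Earle extension.

\subsubsection{Uniqueness of contact approximations}

\begin{thmI}\label{thm:uniq}
Let $\F$ be topologically hypertaut and positively transverse to a smooth vector field $Z$. Let $\xi_n^0$ and $\xi_n^1$ be faithful approximations of $\F$ by contact structures of the same sign. For large $n$, they are homotopic through contact structures transverse to $Z$.
\end{thmI}

The idea of correcting holonomy along ribbons which lead to an attracting region is Vogel's~\cite{Vog}. A similar mechanism underlies Li's laminar branched surfaces~\cite{Li}. We implement it with flow boxes, as suggested in~\cite{KR}. The contact structures are first deformed into smooth foliations outside finitely many boxes. The problem then becomes a system of inequalities between diffeomorphisms of an interval, and no convex surface theory is needed.

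\subsection{Sharpness}

Faithfulness cannot be dropped from Theorem~\ref{thm:A}, and we determine exactly which moduli of continuity make it superfluous. A \textbf{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ vanishing only at $0$. A plane field is \textbf{$\omega$-continuous} if its modulus of continuity is $O(\omega)$.

\begin{thmA}[The Osgood threshold]\label{thm:C}
Let $\omega$ be a modulus.
\begin{enumerate}
\item Suppose that $\int_0^1ds/\omega(s)=\infty$. If $T\F$ is $\omega$-continuous and dominated by $d\beta$, then $(\beta,\xi_-,\xi_+)\in\tr(\F)$ for all contact pairs $\xi_\pm$ sufficiently $C^0$-close to $T\F$.
\item Suppose that $\int_0^1ds/\omega(s)<\infty$. There is a hypertaut foliation $\F$, with smooth leaves and $\omega$-continuous tangent plane field, such that every neighborhood of $T\F$ contains two contact pairs giving Liouville domains which are not deformation equivalent. It is topologically isotopic to a weak foliation of an Anosov flow.
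\end{enumerate}
\end{thmA}

Thus the construction of~\cite{BM}, taken literally, is not well defined in class $C^0$. Taking $\omega(s)=s\log^2s$ near $0$, we see that it fails even for plane fields which are H\"older of every exponent less than $1$. The example uses surfaces which are tangent to $T\F$ without being leaves, like the phantom leaves of Colin--Kazez--Roberts~\cite{CKR}.

The hypothesis on the degree in Theorem~\ref{thm:B} is also necessary.

\begin{propI}\label{prop:zero}
There are two smooth hypertaut foliations on a closed $3$-manifold, and a semi-conjugacy of degree zero from one to the other, such that their Liouville thickenings are not deformation equivalent, even up to sign.
\end{propI}

\subsection{Open questions}

We prove nothing about thickenings of foliations with invariant transverse measures. When taut, such foliations still give weak symplectic fillings.

\begin{question}
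Are these weak fillings invariant under semi-conjugacy for all taut $C^0$-foliations of atoroidal manifolds?
\end{question}

\begin{question}
If $\tr(\F_0)=\tr(\F_1)$, are $\F_0$ and $\F_1$ related by a chain of semi-conjugacies and continuous deformations of the leaves?
\end{question}

\section{Smoothing foliated maps}

This section proves Theorem~\ref{thm:smooth}.

\subsection{Charts and cylinders}

Let $Z$ be a smooth vector field positively transverse to $\F$, with flow $\phi_t$. Its orbit segments are called \textbf{vertical}. A \textbf{chart} is a smooth positively oriented coordinate system $(x,y,z)$ in which $Z$ is a positive multiple of $\partial_z$. In a small chart the plaques are graphs. They are the level sets of a continuous \textbf{first integral} $u$, strictly increasing in $z$, whose values we call \textbf{heights}. In the coordinates $(x,y,u)$, changes of charts are locally of the form $(\varphi(x,y),h(u))$ with $\varphi$ smooth. Curves in leaves are called smooth if they are smooth in these coordinates.

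A \textbf{cylinder} is a set of the form $\Delta\times[a,b]$ in coordinates $(x,y,u)$, where $\Delta$ is the closed unit disk. Its \textbf{axis} is $\{0\}\times[a,b]$ and its \textbf{side} is $\partial\Delta\times(a,b)$.

A continuous function $\tau$ defines a \textbf{vertical map} $\phi_\tau(p)=\phi_{\tau(p)}(p)$. If $\phi_\tau$ is strictly increasing along orbits, it is a homeomorphism, isotopic to the identity through the maps $\phi_{s\tau}$. It is a diffeomorphism if $\tau$ is smooth and $1+Z\tau>0$.

A map is \textbf{leafwise $C^1$} if it is continuous and has a continuous differential on $T\F$. The leafwise $C^1$ topology is that of uniform convergence of the map and of this differential. A \textbf{leafwise immersion} is a foliated leafwise $C^1$ map whose leafwise differential is injective.

\subsection{Lipschitz models}

\begin{prop}\label{prop:model}
For every $\F$ and $Z$, there is a vertical homeomorphism $H$ such that $H(\F)$ is a Lipschitz foliation transverse to $Z$.
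\end{prop}

We call $H(\F)$ a \textbf{Lipschitz model} of $\F$. Since $H$ is vertical, $H$ and $H^{-1}$ are monotone leafwise immersions.

\begin{proof}
Take a finite atlas of small open cylinders with $Z=\partial_{z_i}$, so that $u_j=h_{ij}(u_i)$ on overlaps. We first use a trick of Deroin--Kleptsyn--Navas~\cite{DKN}. On the disjoint union of the axes, consider the measure $\nu=\sum_w\kappa^{|w|}w^*\mathrm{Leb}$. Here $w$ runs over all words in the $h_{ij}$, each taken on its domain of definition. For small $\kappa>0$ this measure is finite, has full support and has no atoms, and $h_{ij}^*\nu\le\kappa^{-1}\nu$. After reparametrizing each $u_i$ by $\nu$-length, the $h_{ij}$ are locally bi-Lipschitz.

Let $\mathcal A$ be the algebra of functions which are smooth in $(x,y)$, and whose $(x,y)$-derivatives of every order $\ge0$ are locally Lipschitz in $(x,y,u)$. It does not depend on the chart. Choose a partition of unity $\rho_i\in\mathcal A$, and measure vertical segments with $\mu=\sum\rho_i\,du_i$. Let $t(p,s)$ be the time at which the orbit of $p$ has covered $\mu$-length $s$, and set $\tau_0(p)=\int_0^1t(p,s)\,ds$. This function is continuous. Along an orbit, $z+\tau_0$ has $\mu$-derivative $t(\cdot,1)>0$. Hence $\partial_{u_i}(z_i+\tau_0)\ge c$ for some $c>0$.

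Near the support of $\rho_i$, mollify $z_i+\tau_0$ in the coordinates $(x_i,y_i,u_i)$, and call the result $z_i+\tau_i$. It satisfies the same lower bound. Set $\tau=\sum\rho_i\tau_i$. Since $z_j-z_i$ is locally a smooth function of $(x,y)$, the function $z_j+\tau$ belongs to $\mathcal A$. Moreover
\[
\partial_{u_j}(z_j+\tau)\ \ge\ c'-\sum_i|\partial_{u_j}\rho_i|\,|\tau_i-\tau_0|\ \ge\ c'/2
\]
for some fixed $c'>0$, if the mollification is fine enough. The plaques of $\phi_\tau(\F)$ are the graphs of the functions $(z_j+\tau)(\cdot,\cdot,u)$. Their slopes are Lipschitz in $(x,y,u)$, and $u$ is a Lipschitz function of the point on the graph.
\end{proof}

Sullivan's duality~\cite{Sul} holds in this regularity.

\begin{lem}\label{lem:sullivan}
A topologically hypertaut Lipschitz foliation is hypertaut.
\end{lem}

\begin{proof}
Let $e$ be the positive unit bivector field of $T\F$. Suppose that no function $d\gamma(e)$ is everywhere positive. By the Hahn--Banach theorem, some nonzero positive measure $\nu$ annihilates all of them. By Lemma~\ref{lem:moll}, we may then also take $\gamma=w\,dx$ or $w\,dy$, where $w$ is compactly supported in a chart and smooth in $(x,y,u)$. So the measure $(dx\wedge dy)(e)\,\nu$ has the form $dx\,dy\,d\mu(u)$. The measures $\mu$ define an invariant transverse measure.
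\end{proof}

\subsection{Removing folds}

In this subsection, all foliations are Lipschitz and topologically hypertaut. In particular they have no closed leaves. We recall the standard consequences; see~\cite{Cal2}, and~\cite{Sol} for Novikov's theorem in low regularity.

The manifold $M$ is aspherical, and any point of $M$ can be joined to any other by a positive transversal. In $\widetilde M$, each leaf $L$ is a properly embedded plane which meets any transversal at most once. We denote its two open sides by $L^\pm$. The leaf space $\LL$ is a simply connected oriented $1$-manifold, possibly non-Hausdorff. We write $E<L$ if a positive transversal runs from $E$ to $L$, and $[E,L]$ for the corresponding interval of $\LL$.

Two distinct leaves $A,B$ are \textbf{nonseparated} if they are limits of the same sequence. Then $B^-\subset A^+$ if the sequence comes from above, and $B^+\subset A^-$ if it comes from below. The union of two intersecting compact intervals of $\LL$ either is an interval or contains a nonseparated pair.

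Fix Riemannian metrics on the closed manifolds, and lift them. The next lemma is a form of the well-known fact that the sides of a leaf contain large balls.

\begin{lem}\label{lem:slab}
For every $R>0$ and every leaf $L\subset\widetilde M$, there are leaves $E<E'<L$ such that $E^+\cap E'^-$ contains a ball of radius $R$. The same holds with $L<E<E'$.
\end{lem}

\begin{proof}
Cover a closed ball $\overline B(p,R)$ by the interiors of finitely many cylinders. Start from the leaf through $p$. As long as the current leaf meets the ball, replace it by the top leaf of one of these cylinders whose interior it crosses. The leaves increase strictly, so the process ends with a leaf $E'$ such that the ball lies in $E'^-$. Going down gives $E$ in the same way. Finally, $L$ can be joined by transversals of either sign to deck translates of any given leaf.
\end{proof}

Let $f:(M_0,\F_0)\to(M_1,\F_1)$ be a foliated homotopy equivalence, and let $F$ be a lift to the universal covers. It is a proper quasi-isometry of degree $d=\pm1$. It induces a continuous equivariant map $\bar f:\LL_0\to\LL_1$.

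\begin{lem}\label{lem:sides}
The map $F$ sends each leaf onto a leaf. After possibly reversing the coorientation of $\F_0$, there is $R>0$ such that, for every leaf $L$,
\begin{equation}\label{eq:sides}
B(p,R)\subset L^\pm\quad\Longrightarrow\quad F(p)\in\bar f(L)^\pm .
\end{equation}
Moreover, nonseparated leaves have distinct images, and $\bar f$ sends compact intervals to compact intervals.
\end{lem}

\begin{proof}
Choose $R$ so that $\operatorname{dist}(Fp,Fq)\le1$ implies $\operatorname{dist}(p,q)<R$. Fix $L$ and let $L'=\bar f(L)$. For $y\notin L'$, the compact set $F^{-1}(y)$ misses $L$. So the degrees $d^\pm(y)$ of $F|_{L^\pm}$ over $y$ are defined. They add up to $d$, and they are constant on each side of $L'$.

If $B(p,R)\subset L^+$, then $(d^+,d^-)=(d,0)$ on $B(Fp,1)\setminus L'$. If $B(p,R)\subset L^-$, the value there is $(0,d)$. Both cases occur, by Lemma~\ref{lem:slab}. So these are the values on the two sides of $L'$, which proves~\eqref{eq:sides} up to a sign depending on $L$. Since $d^+$ is locally constant off the closed set $F(L)$, we also get $F(L)=L'$.

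Let $E<L$ be so close that their images are equal or joined by a transversal. Suppose that their signs differ. Large balls in $L^+\subset E^+$ and in $E^-\subset L^-$ then show that $\bar f(E)^+\cap\bar f(L)^-$ and $\bar f(E)^-\cap\bar f(L)^+$ are both nonempty. This is impossible. Hence the sign is constant, and we make it positive.

If $A$ and $B$ are nonseparated, say with $B^-\subset A^+$, then $\bar f(B)^-$ meets $\bar f(A)^+$. So the images of $A$ and $B$ differ. If $E<L$, then $\bar f(E)^+$ meets $\bar f(L)^+$ and $\bar f(E)^-$ meets $\bar f(L)^-$. So the image of a compact interval contains no nonseparated pair. It is a finite chain of compact intervals, hence an interval.
\end{proof}

\begin{lem}\label{lem:sun}
With the coorientations of Lemma~\ref{lem:sides}, the formula
\[
\bar g(L)=\max\{\bar f(E):E\le L\}
\]
defines a continuous, equivariant, nondecreasing map $\LL_0\to\LL_1$.
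\end{lem}

\begin{proof}
Fix $L$. Choose $E_0<L_1<L<L_2$ so that $E_0^+\cap L_1^-$ contains a ball of radius $R$. Let $P\in[L_1,L_2]$ and $E\le P$. By Lemma~\ref{lem:sides}, $\bar f(E)$ and $\bar f(P)$ are comparable. We claim that if $\bar f(E)\ge\bar f(P)$, then $E\in[E_0,P]$.

Indeed, $\bar f(E)^+\cap\bar f(P)^-$ is then empty, so $W=E^+\cap P^-$ contains no ball of radius $R$. This excludes $E\le E_0$. If neither of the intervals $[E,P]$ and $[E_0,P]$ contains the other, they branch. So there are leaves $A\in[E,P]$ and $B\in[E_0,P]$ which are nonseparated from above. But then $B^-\subset A^+\cap P^-\subset W$, contradicting Lemma~\ref{lem:slab}. This proves the claim.

Therefore $\bar g(P)$ is the maximum of $\bar f$ on $[E_0,P]$, taken in the interval $\bar f([E_0,L_2])$. It exists and is continuous in $P$. Equivariance and monotonicity follow from the formula.
\end{proof}

We now use two results on hyperbolic surfaces.
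\begin{itemize}
\item (Candel~\cite{Can}.) A compact oriented lamination by smooth surfaces with no invariant transverse measure has a leafwise hyperbolic metric, which is continuous together with its leafwise derivatives.
\item (Douady--Earle~\cite{DE}.) Every homeomorphism of $\partial\mathbb H^2$ extends to a diffeomorphism of $\mathbb H^2$. The extension commutes with isometries on both sides, and is continuous from the uniform topology to the $C^\infty_{\mathrm{loc}}$ topology.
\end{itemize}
Fix Candel metrics for $\F_0$ and $\F_1$, so that the lifted leaves are hyperbolic planes.

\begin{lem}\label{lem:realize}
Let $\bar g:\LL_0\to\LL_1$ be continuous, and equivariant with respect to a homomorphism of fundamental groups. Then $\bar g$ and this homomorphism are induced by a foliated map $M_0\to M_1$.
\end{lem}

\begin{proof}
Let $L_p$ be the leaf through $p\in\widetilde M_0$. For $p$ in a small ball, the leaves $\bar g(L_p)$ meet a fixed transversal, at a point which depends continuously on $p$. Cover $M_0$ by finitely many such balls, and extend these local maps equivariantly. Now take their hyperbolic barycenter in the leaf $\bar g(L_p)$, with weights given by a partition of unity. The result is continuous, since compact disks in leaves have foliated product neighborhoods.
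\end{proof}

\begin{prop}\label{prop:straight}
After possibly reversing the coorientation of $\F_0$, the map $f$ is homotopic to a monotone leafwise immersion. No reversal is needed if $f$ is monotone.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:sun} and~\ref{lem:realize} and the asphericity of $M_1$, we may assume that $f$ is monotone. We claim that $F$ is a quasi-isometry from each leaf to its image, with uniform constants. It is surjective on leaves, and uniformly continuous for the leafwise metrics. So it suffices to prove uniform properness.

Suppose that $p_n$ and $q_n$ lie in a common leaf, and that $F(p_n)$ and $F(q_n)$ stay at bounded leafwise distance. Then $\operatorname{dist}(p_n,q_n)$ is bounded in $\widetilde M_0$. After applying deck transformations and passing to a subsequence, $p_n\to p$ and $q_n\to q$. The points $F(p)$ and $F(q)$ lie in one leaf. The leaves $L_p$ and $L_q$ are equal or nonseparated, so they are equal by Lemma~\ref{lem:sides}. A path from $p$ to $q$ in this leaf lifts to nearby leaves. Since a leaf meets a transversal at most once, the leafwise distance from $p_n$ to $q_n$ stays bounded. This proves the claim.

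Each $F|_L$ therefore extends to a homeomorphism between the circles at infinity. Replace $F|_L$ by the Douady--Earle extension of this homeomorphism. The new map is equivariant and induces the same map of leaf spaces.

To check its regularity, identify the leaves through a small transversal, and their images, with $\mathbb H^2$ by exponential maps and continuous frames. Then $F$ becomes a family of uniform quasi-isometries of $\mathbb H^2$, continuous in the compact-open topology. By the Morse lemma, their boundary values vary continuously. So the extensions vary continuously in $C^\infty_{\mathrm{loc}}$, and the new map is a leafwise immersion. It is homotopic to $f$ by asphericity.
\end{proof}

\subsection{Smoothing leafwise immersions and proof of Theorem~\ref{thm:smooth}}

Apply Proposition~\ref{prop:straight} with a Lipschitz model of $\F_1$ as the target, and then return to $\F_1$. We may thus assume that $f$ is a monotone leafwise immersion. We will approximate it by diffeomorphisms in the leafwise $C^1$ topology. Let $Z_1$ be positively transverse to $\F_1$, with flow $\phi$.

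\medskip\noindent\emph{Step 1: matching two flows.}
Embed $M_1$ in a Euclidean space, mollify $f$, and project back to $M_1$. Since $T\F_0$ is Lipschitz, Lemma~\ref{lem:moll} shows that the resulting smooth map $g$ is leafwise $C^1$-close to $f$. So the map $TM_0\to TM_1/\R Z_1$ induced by $dg$ is an isomorphism on each plane of $T\F_0$. Its kernel is spanned by a smooth vector field $Z_0$ positively transverse to $\F_0$. Write $dg(Z_0)=cZ_1$, and let $\psi$ be the flow of $Z_0$.

Let $\tau(p)$ be the small time for which $f'(p)=\phi_{\tau(p)}(g(p))$ lies in the plaque through $f(p)$. On each plaque, $f'$ has the same $(x,y)$-coordinates as $g$ and takes values in one plaque of $\F_1$. So $f'$ and $\tau$ are leafwise $C^1$, and $f'$ is leafwise $C^1$-close to $f$. Since $f$ is monotone, $c+Z_0\tau\ge0$ along orbits.

\medskip\noindent\emph{Step 2: making the inequality strict.}
The function
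\[
D_t(p)=\tau(\psi_tp)-\tau(p)+\int_0^tc(\psi_sp)\,ds
\]
is nonnegative and nondecreasing in $t\ge0$. Suppose that it vanishes for some $p$ and all $t\ge 0$. Then $f'$ collapses a forward orbit to a point. A lift of this orbit to $\widetilde M_0$ is bounded, because $f'$ is a homotopy equivalence. It therefore crosses some leaf twice, which is impossible. By compactness, $D_T>0$ everywhere for some $T$.

The function $\sigma=\tau+\frac1T\int_0^TD_t\,dt$ satisfies $c+Z_0\sigma=D_T/T>0$. By Lemma~\ref{lem:moll}, there is also a smooth $\sigma$ with $c+Z_0\sigma>0$. Let $\tau_\epsilon$ be the mollification of $\tau$, and set $\tau'=(1-\kappa)\tau_\epsilon+\kappa\sigma$. Choose first $\kappa$ small, and then $\epsilon$ small. By the same lemma, $\tau'$ is leafwise $C^1$-close to $\tau$, and $c+Z_0\tau'>0$.

The smooth map $p\mapsto\phi_{\tau'(p)}(g(p))$ sends $Z_0$ to a positive multiple of $Z_1$, and sends $T\F_0$ to planes transverse to $Z_1$. It is a local diffeomorphism homotopic to $f$, hence a diffeomorphism.

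\medskip\noindent\emph{Step 3: faithfulness.}
We obtain diffeomorphisms $f_n\to f$ in the leafwise $C^1$ topology, compatible with the coorientations. Choose $\mathcal V_n$ of radius $o\big(1/(1+\|df_n\|)\big)$. For $\eta_n\in\mathcal V_n$, the restriction $df_n|_{\eta_n}$ converges to $df|_{T\F_0}$, which is injective. So $(f_n)_*\eta_n\to T\F_1$. Arcs of bounded speed tangent to $(f_n)_*\eta_n$ pull back to arcs of bounded speed tangent to $\eta_n$. These subconverge to an arc in a leaf of $\F_0$, as $T\F_0$ is Lipschitz. Its image under $f$ lies in a leaf of $\F_1$. \qed

\section{Uniqueness of contact approximations}

This section proves Theorem~\ref{thm:uniq}. Reversing the orientation of $M$ if needed, we consider positive contact structures only. Apart from $T\F$, \emph{all plane fields in this section are smooth and positively transverse to $Z$}. Curves tangent to such a plane field are called \textbf{horizontal}.

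\subsection{Confoliations transverse to a flow}\label{sec:confol}

A plane field $\ker\alpha$ is a \textbf{confoliation} if $\alpha\wedge d\alpha\ge0$. It is \textbf{transitive} if every point is joined by a piecewise smooth horizontal path to a point where $\alpha\wedge d\alpha>0$. The following goes back to Altschuler~\cite{Alt} and Eliashberg--Thurston~\cite{ET}.

\begin{lem}\label{lem:trans}
If two contact structures are joined by a smooth path of transitive confoliations, then they are joined by a path of contact structures.
\end{lem}

\begin{proof}
Write $\langle\alpha,\gamma\rangle=\alpha\wedge d\gamma+\gamma\wedge d\alpha$. Given a transitive confoliation $\ker\alpha$, consider the $1$-forms $\gamma$ with $\langle\alpha,\gamma\rangle\ge0$ everywhere. Let $O$ be the set of points where the inequality is strict for some such $\gamma$. Taking $\gamma=\alpha$ shows that $O$ contains the contact points.

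Let a short horizontal arc join $p\in O$ to $q$. In suitable coordinates, the arc lies on the $x$-axis and $\alpha=e^k(dz+a\,dy)$. Then
\[
\langle\alpha,e^kb\,dy\rangle=e^{2k}\,\partial_xb\;dx\wedge dy\wedge dz .
\]
Choose a compactly supported $b$ with $\partial_xb(q)>0$, and with $\partial_xb\ge0$ outside a small neighborhood of $p$. Adding a large multiple of a form which works for $p$ shows that $q\in O$. Thus $O=M$, and a finite sum gives $\gamma$ with $\langle\alpha,\gamma\rangle>0$ everywhere.

This condition is open in $\alpha$ and convex in $\gamma$. So along a path $\alpha_s$ we can choose $\gamma_s$ smoothly. The forms $\alpha_s+\epsilon\gamma_s$ are contact for all small $\epsilon>0$.
\end{proof}

\paragraph{Radial coordinates.}
Consider a plane field $\zeta$ in a chart. Let $(r,\theta)$ be polar coordinates in the $(x,y)$-plane, \emph{with $\theta$ running clockwise}. From a given point, follow the horizontal lift of the radius until it meets $\{r=0\}$, and let $w$ be the $z$-coordinate of the endpoint. Where it is defined, $w$ is smooth with $\partial_zw>0$, and
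\[
\zeta=\ker\big(dw-a(r,\theta,w)\,d\theta\big),\qquad a=O(r^2).
\]
The plane field is a confoliation if and only if $\partial_ra\ge0$, and then $a\ge0$. Off the axis, it is contact exactly where $\partial_ra>0$.

\paragraph{Convergence of holonomy.}
Our deformations will not stay close to $T\F$. They only preserve the following property.

\begin{defn}
For plane fields $\zeta_n$ on an open set, we write $\zeta_n\hto\F$ if the following holds in every chart. Let $\hat c$ be an immersed $C^1$ arc in a plaque, with projection $c$ to the $(x,y)$-plane. Let $c_n\to c$ in the $C^1$ topology, and let $p_n\to\hat c(0)$ be points over $c_n(0)$. Then for large $n$ the $\zeta_n$-horizontal lift of $c_n$ from $p_n$ exists, and these lifts converge uniformly to $\hat c$.

For plane fields which depend on further parameters, we require this for every sequence of parameters.
\end{defn}

Faithful approximations have this property, by the Arzel\`a--Ascoli theorem. If $\zeta_n\hto\F$, then for large $n$ radial coordinates are defined near any given cylinder, and $w$ converges uniformly to a first integral of $\F$. For smooth foliations, $\zeta_n\hto\F$ is equivalent to the local existence of first integrals which converge uniformly to one of $\F$.

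\begin{lem}\label{lem:sandwich}
Let $\zeta_n$ be confoliations. Suppose that every point has a chart in which the oscillation of $u$ along horizontal lifts of straight segments tends to zero uniformly. Then $\zeta_n\hto\F$.
\end{lem}

\begin{proof}
We may assume that $c$ is short and that its direction varies by less than $\pi/8$. Consider a subarc of $c_n$ from $p$ to $q$, and the square with diagonal $[p,q]$. Take radial coordinates centered at one of the two other vertices. By hypothesis, for large $n$ they exist over the square on a fixed range of heights, and $u$ is constant up to $o(1)$ on each level of $w$. The angle $\theta$ increases along the subarc for one of the two vertices, and decreases for the other. Since $dw=a\,d\theta$ along the lift and $a\ge0$, the change of $u$ is at least $-o(1)$ and at most $o(1)$. In particular the lift cannot leave this range of heights.
\end{proof}

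\subsection{Concentrating the contact region}

\begin{lem}\label{lem:flat}
Let $U_1,\dots,U_k$ be cylinders whose interiors cover $M$, and let $T$ be a compact neighborhood of the union of their axes. Let $\xi_n\hto\F$ be contact structures. For large $n$, the structure $\xi_n$ is joined through transitive confoliations to some $\zeta_n$ which is integrable on $M\setminus T$, and $\zeta_n\hto\F$.
\end{lem}

\begin{proof}
Choose smooth functions $\chi_j:M\to[0,1]$, supported in $\Int U_j$ and vanishing near all the axes, so that the sets $\{\chi_j=1\}$ cover $M\setminus T$. Choose $r_0$ so that the part $\{r\le r_0\}$ of each $U_j$ lies in $T$. Let $\rho\ge0$ be a bump function on $(0,r_0)$ with integral $1$.

We treat $j=1,\dots,k$ in turn. Write the current confoliation in radial coordinates on $U_j$. Deform $a$ linearly to the function $a'$ which equals $a$ near $r=0$ and satisfies
\[
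\partial_ra'=(1-\chi_j)\,\partial_ra+\rho(r)\int_0^1\chi_j\,\partial_ra\;dr .
\]
For large $n$ this is a path of confoliations, constant outside a fixed compact subset of $\Int U_j$. It stays contact along all the axes. Outside $T$, the function $\partial_ra'$ vanishes wherever $\chi_j=1$ or $\partial_ra=0$. So the result is integrable outside $T$ after $k$ steps.

We check that convergence to $\F$ persists at each step. Throughout the deformation, the coefficient of $d\theta$ lies between $0$ and $a(1,\theta,w)$. The solutions of $dw/d\theta=a(1,\theta,w)$ are horizontal lifts of $\partial\Delta$ for the previous confoliation. So they rise by $o(1)$ during a full turn. Along a straight segment which is not radial, $\theta$ is monotone and varies by less than $\pi$. By comparison of differential equations, $w$ changes by $o(1)$ along its lifts. Along radial segments $w$ is constant. Hence Lemma~\ref{lem:sandwich} applies.

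In particular, for large $n$ and at every stage, each point is joined to one of the axes by a horizontal radius. This gives transitivity.
\end{proof}

\subsection{Interpolating near a \texorpdfstring{$2$}{2}-skeleton}

\begin{prop}\label{prop:interp}
Let $\xi_n^0,\xi_n^1\hto\F$ be contact structures. There are disjoint cylinders $C_1^-,\dots,C_m^-$, independent of $n$, such that the following exist for large $n$:
\begin{itemize}
\item confoliations $\zeta_n^i$, $i\in\{0,1\}$, joined to $\xi_n^i$ through transitive confoliations;
\item a smooth path $\G_n^s$, $s\in[0,1]$, of smooth foliations of $M\setminus\bigcup C_j^-$, with $T\G_n^i=\zeta_n^i$ there and $\G_n^s\hto\F$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the skeleton.}
Fix a small $\ell>0$. Cover $M$ by the interiors of cylinders $U_j$ whose axes are pairwise disjoint and have flow time less than $\ell$. No orbit segment of time $\ell$ is contained in the union of the axes. By compactness, there are finitely many small closed smooth disks $D_i$, lying in distinct leaves and missing the axes, whose interiors meet every orbit segment of time $2\ell$. Let $\Sigma$ be their union.

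Project onto $D_i$, along the flow, those parts of the circles $\partial D_j$ and of the axes which lie within time $2\ell$ of it. As $\ell$ is small, this takes place in one chart. After perturbing the circles, the projected curves are pairwise transverse and miss the projected axes. Complete these curves and $\partial D_i$ to a finite graph which misses the projected axes, whose edges are embedded arcs, and which cuts $D_i$ into open disks.

Flow each open cell forward until it first returns to $\Sigma$. All points of a cell return to the same disk. The $2$-cells sweep out disjoint open prisms. Let $K$ be the complement of these prisms; it is compact and misses the axes. Call the closure of the region swept out by an edge a \emph{wall}. Let $E$ be the union of the vertical sides of the walls and the segments swept out by the vertices. Then:
\begin{itemize}
\item $K$ is the union of $\Sigma$, $E$ and the walls;
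\item $E\setminus\Sigma$ consists of finitely many disjoint vertical segments with ends in $\Sigma$;
\item distinct walls meet only in $\Sigma\cup E$.
\end{itemize}
Every neighborhood of $K$ contains the complement of a family of disjoint cylinders, one in each prism.

Apply Lemma~\ref{lem:flat} to both sequences, with $T$ disjoint from $K$. Near $K$ the resulting $\zeta_n^i$ are foliations $\G_n^i$. It remains to connect them on a fixed neighborhood of $K$. Each disk, segment and wall has a cylinder neighborhood missing $T$. On it, the radial coordinates $w_n^0$ and $w_n^1$ are first integrals of $\G^0_n$ and $\G^1_n$, with the same limit. The vertical maps $\psi_n$ defined by $w_n^1\circ\psi_n=w_n^0$ converge uniformly to the identity. We identify them with their last coordinate.

\medskip\noindent\emph{Step 2: the disks.}
Near a disk $D_i$, choose coordinates in which $D_i\subset\{|z|<\delta\}$ and $\psi_n$ is defined for $|z|\le3\delta$. Let $\chi(z)\in[0,1]$ be equal to $1$ for $|z|\le\delta$ and to $0$ for $|z|\ge2\delta$. Replace $\psi_n$ by
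\[
z+\chi\,(\psi_n-z)-\int_0^z\chi'\,(\psi_n-z)\,dz .
\]
This function has $z$-derivative $\chi\,\partial_z\psi_n+1-\chi>0$, and equals $\psi_n$ near $D_i$. Its difference with $z$ tends to zero, and is locally independent of $z$ for $|z|\ge2\delta$. We can therefore cut off this difference there, and also in $(x,y)$, keeping the $z$-derivative positive.

We obtain vertical diffeomorphisms converging uniformly to the identity. Pull back $\G_n^1$ along their linear isotopies. This arranges that $\G_n^0=\G_n^1$ on a fixed neighborhood of $\Sigma$.

\medskip\noindent\emph{Step 3: the segments.}
For each segment of $E\setminus\Sigma$, use a thin cylinder whose axis contains it. Now $\psi_n$ is the identity near both ends of the segment, so a cutoff in $(x,y)$ suffices. After another such isotopy, $\G_n^0=\G_n^1$ on a fixed neighborhood $O$ of $\Sigma\cup E$.

\medskip\noindent\emph{Step 4: the walls.}
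Near each wall, take the foliation with first integral $(1-s)w_n^0+sw_n^1$. It agrees with $\G_n^0$ wherever $\G_n^0=\G_n^1$. The walls have neighborhoods whose pairwise intersections lie in $O$, so these paths glue together.

In Steps 2--4, local first integrals converge to those of $\F$, uniformly in the parameter.
\end{proof}

\subsection{Filling boxes}

A \textbf{box} is a smoothly embedded copy of $\Delta\times[0,1]_z$ whose coordinates form a chart. A \textbf{punctured foliation} consists of finitely many disjoint boxes $Q_i$ and a smooth foliation $\G$ near $X=M\setminus\bigcup\Int Q_i$, given by $\ker dz$ near the top and bottom of each box. Following $\G$ clockwise around the side of $Q_i$ defines its \textbf{monodromy} $g_i$. This is a diffeomorphism of $[0,1]$ equal to the identity near the ends.

We call $\G$ \textbf{positive} if $g_i\ge\id$ for all $i$, and every leaf of $\G|_X$ contains a non-closed curve of the foliation induced on the side of some box.

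\begin{lem}\label{lem:fill}
\begin{enumerate}
\item A confoliation of $M$ which restricts to a punctured foliation is transitive if and only if this restriction is positive.
\item If the restrictions of two such confoliations are joined by a smooth path of positive punctured foliations, then the confoliations are joined through transitive confoliations.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Radial coordinates are defined on the whole of each box, and $0\le a\le a(1,\theta,w)$. Hence $g_i\ge\id$. If a curve on the side is closed, then $a$ vanishes on the level $\{w=\mathrm{const}\}$ which it bounds. This level is an integral disk without contact points, and horizontal paths can only leave it through its boundary. If the curve is not closed, then $a>0$ at one of its points, and the radius to that point contains a contact point. Every point of the box is joined to the boundary by a radius, and the claim follows.

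(2) Reparametrize the path to be constant near $s=0,1$. By (1), it suffices to extend it over each box by confoliations with the given ends. First extend it by any plane fields with the given ends, equal to $\ker dz$ near the top and bottom. Use their radial coordinates. For some $r_0<1$, on $\{r\ge r_0\}$ we have $a=\bar a_s(\theta,w)$. Let $G_s(\theta)$ be the flow of $dw/d\theta=\bar a_s$ from $0$ to $\theta$, and let $g_s=G_s(2\pi)\ge\id$.

Consider the smooth families $G(\theta)$, $\theta\in\R$, of diffeomorphisms of $[0,1]$ equal to the identity near the ends, such that
\[
G(\theta+2\pi)=G(\theta)\circ g_s,\qquad\partial_\theta G\ge0 .
\]
They form a convex set. One element is given on $[0,2\pi]$ by $(1-\kappa(\theta))\,\id+\kappa(\theta)\,g_s$, where $\kappa$ is a smooth nondecreasing step from $0$ to $1$. For $s$ near $0$ or $1$, the family $G_s$ is another. So we can choose an element $G_s'$, smoothly in $s$, with $G_s'=G_s$ for $s=0,1$.

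The diffeomorphism $G_s(\theta)\circ G_s'(\theta)^{-1}$ is $2\pi$-periodic in $\theta$. Let $\chi(r)$ be nondecreasing, equal to $0$ near $r=0$ and to $1$ for $r\ge r_0$. Define a coordinate $w'$ by
\[
w=(1-\chi(r))\,w'+\chi(r)\,G_s(\theta)\circ G_s'(\theta)^{-1}(w').
\]
For $r\ge r_0$, the foliation is $\ker(dw'-\bar a_s'\,d\theta)$ with $\bar a_s'=\partial_\theta G_s'\circ G_s'^{-1}\ge0$. It extends as the confoliation $\ker(dw'-\chi(r)\,\bar a_s'\,d\theta)$. For $s=0,1$ we have $w'=w$, and linear interpolation of $a$ joins this extension to the given one.
\end{proof}

\subsection{Traps}

In class $C^0$ we do not look for an attracting closed curve. An embedded ribbon which returns into itself is enough. Its construction starts from a statement in the spirit of Sacksteder~\cite{Sac}, which we prove by Haar's counting argument. Since $\F$ has no closed leaves, a minimal set meets every open transversal in a set without isolated points.

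\begin{lem}\label{lem:haar}
Every minimal set $\Lambda$ of $\F$ contains a leafwise loop whose holonomy, restricted to $\Lambda$, is a nontrivial germ.
\end{lem}

\begin{proof}
We work on the union of the transversals of a finite foliated atlas. A \emph{copy} of an interval is its image under a composition of transition maps defined on all of it. Let $B_n$ be compact intervals shrinking to a point $p\in\Lambda$ which lies in their interiors. For a relatively compact interval $I$, let $N_n(I)$ be the supremum of the numbers of pairwise disjoint copies of $B_n$ in $I$.

Suppose that all these numbers are finite. The function $N_n$ is invariant under transition maps. It is additive up to an error of $1$ when an interval is cut in two. Fix an open interval $I_0\ni p$. The leaf through $p$ meets $I_0$ infinitely often, so $N_n(I_0)\to\infty$. Every point has a neighborhood which misses $\Lambda$ or has a copy in $I_0$. Hence $N_n(I)/N_n(I_0)$ is bounded for each $I$. An ultralimit of these ratios is a nonzero, additive, invariant function of intervals. The associated Stieltjes measure is an invariant transverse measure, a contradiction.

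So some $B=B_n$ has arbitrarily short copies in a compact set. They accumulate at a point of $\Lambda$. By minimality, a neighborhood of this point has a copy in $\Int B\setminus\{p\}$. We obtain a holonomy map $h$ with $h(B)\subset\Int B\setminus\{p\}$. The points $h^k(p)\in\Lambda$ converge strictly monotonically to a fixed point of $h$. The corresponding loop has the required property.
\end{proof}

A \textbf{tunnel} is a topological embedding of $[0,1]_x\times[-1,1]_y\times J$ in $M$, where $J$ is a compact interval, which in charts has the form $(\varphi(x,y),h(u))$ with $\varphi$ a local diffeomorphism and $h$ increasing. Any embedded smooth arc in a leaf is the core of a thin tunnel. A tunnel \textbf{runs from} a cylinder \textbf{to} a cylinder if its ends $\{x=0\}$ and $\{x=1\}$ lie on their respective sides, and it is otherwise disjoint from all the cylinders under consideration.

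\begin{defn}
A \textbf{trap} consists of the following.
\begin{itemize}
\item A cylinder $C'$ and a tunnel from $C'$ to itself, whose ends lie over disjoint arcs of $\partial\Delta$. The tunnel carries an interval of heights $J$ to an interval $h(J)\subset\Int J$.
\item An open interval $A$ with $\overline A\subset\Int J\setminus h(J)$, called the \textbf{entrance}.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:trap}
Let $C$ be a finite union of disjoint cylinders. There are finitely many disjoint traps in $M\setminus C$ such that every leaf of $\F$ meets the cylinder of some trap at a height in its entrance.
\end{prop}

\begin{proof}
The set $C$ meets each leaf in a locally finite union of disjoint disks, so curves in leaves can be moved off it. Let $\Lambda$ be a minimal set. The fundamental group of a surface is generated by simple loops. So the loop of Lemma~\ref{lem:haar} can be chosen simple, smooth and disjoint from $C$.

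Flow this loop for a short time in both directions to get an embedded annulus, on which $\F$ induces a foliation by curves. The return map moves points $q\in\Lambda$ arbitrarily close to the core. After possibly reversing the loop, the iterates of such a point converge monotonically to a fixed point $p\in\Lambda$. Let $\Omega$ be the closed curve through $p$. Let $S$ be the union of the forward trajectories of the open segment between $p$ and $q$. All of them spiral towards $\Omega$, and $S$ meets $\Lambda$.

The leaf containing $\Omega$ is dense in $\Lambda$, so it meets $S$. Choose an embedded arc $\delta$ in this leaf from $\Omega$ to $S$, disjoint from $C$ and transverse to the annulus. Passing to a subarc, we may assume that $\delta$ meets $\Omega\cup S$ only at its endpoints. Let $q'\in S\cap\Lambda$ be its terminal point. Let $J\subset S$ be a vertical interval around $q'$, short enough to be disjoint from its forward images. Choose an open interval $A$ meeting $\Lambda$, with $\overline A\subset\Int J\setminus\{q'\}$.

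The forward trajectories of $J$ form an embedded spiral. Together with $\Omega$, it is a compact set which meets $\delta$ only at the endpoints of $\delta$. Follow the spiral for many turns, and then follow the lifts of $\delta$ to nearby leaves. This ribbon ends on a tiny subinterval of $J$ close to $q'$. It is embedded apart from this end: near the endpoints of $\delta$ by transversality, and elsewhere by compactness. Round its corner, thicken it in the $y$-direction, and truncate it along a thin cylinder whose axis is slightly longer than $J$. The result is a trap. It can be placed in any neighborhood of $\Lambda$, and every leaf which accumulates on $\Lambda$ meets its entrance.

The saturation of $A$ is open, and all of its leaves accumulate on $\Lambda$. So $\Lambda$ is the only minimal set it contains. As $\Lambda$ varies, these open sets cover $M$. Hence there are finitely many minimal sets, and their traps can be chosen disjoint.
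\end{proof}

\subsection{Correcting the monodromy and proof of Theorem~\ref{thm:uniq}}

Take $\zeta_n^i$, $\G_n^s$ and $C_j^-$ from Proposition~\ref{prop:interp}. Enlarge the $C_j^-$ slightly, in all directions, to disjoint cylinders $C_j$. Choose traps in their complement by Proposition~\ref{prop:trap}. For large $n$, replace the top and bottom of each $C_j$, and of each trap cylinder, by the plaques of $\G_n^s$ through the ends of its axis. This turns them into boxes, and $\G_n^s$ into a path of punctured foliations. Its ends are positive by Lemma~\ref{lem:fill}. By Lemmas~\ref{lem:fill} and~\ref{lem:trans}, it suffices to join these ends through positive punctured foliations.

\paragraph{Shears.}
Consider a tunnel between two of the cylinders, and a smooth foliation $\G$ whose local first integrals are close to those of $\F$. Keep the coordinates $(x,y)$, and transport the smooth coordinate $z$ of the segment $\{x=y=0\}$ along $\G$. This gives a nearby smooth embedded tunnel, in which $\G=\ker dz$. Direct $y$ so that it runs clockwise around the first cylinder. It then runs counterclockwise around the second.

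Let $v=v(z)\partial_z$ be compactly supported in $\Int J$, and let $\rho\ge0$ be a bump function on $(-1,1)$ with integral $1$. The \textbf{shear} of $\G$ by $v$ is the foliation given in the tunnel by
\[
\ker\big(dz-\rho(y)\,v(z)\,dy\big),
\]
and by $\G$ elsewhere. It inserts the time-one map $\exp(v)$ into the monodromy at the initial end. It inserts $\exp(-v)$, transported along the tunnel, at the terminal end. Inserting a map $\ge\id$ can only increase a monodromy.

\medskip\noindent\emph{Step 1: auxiliary tunnels.}
For each $C_j$, choose a compact interval $I_j$ of heights on its side, whose interior contains all the heights of $C_j^-$. For each trap, choose a compact interval $I'\subset\Int J\setminus\overline A$ whose interior contains $h(J)$.

From any height in one of these intervals, a thin tunnel runs to the entrance of some trap. By compactness, we find finitely many such tunnels $\mathcal R_1,\dots,\mathcal R_l$, and smooth vector fields $v_1,\dots,v_l\ge0$ compactly supported inside their initial intervals, with the following properties.
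\begin{itemize}
\item At each height in an interval $I_j$ or $I'$, one of the $v_i$ on that cylinder is positive.
\item All terminal intervals lie in entrances. The initial intervals on a trap cylinder miss $\overline A$.
\item The ends of all tunnels lie over pairwise disjoint arcs. On a trap cylinder, the two ends of the trap's own tunnel are consecutive.
\end{itemize}
For the last property, attach the auxiliary tunnels to a trap cylinder over one of the two free arcs, and then make them narrower in $y$. The $\mathcal R_i$ may cross each other and the tunnels of the traps.

Let $\G_n^{s,t}$ be obtained from $\G_n^s$ by shearing by $tv_1$ along $\mathcal R_1$, then shearing the result by $tv_2$ along $\mathcal R_2$, and so on. A shear by $tv_i$ changes the local first integral $z$ by $O(t)$. By induction on $i$, we get $\G_n^{s,t}\hto\F$ as $n\to\infty$ and $t\to0$. So we can fix $t_0>0$ such that the following holds for $t\le t_0$ and large $n$. All the shears are defined, and the relations between intervals listed above and in the definition of a trap persist.

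We can also assume that every leaf of $\G_n^{s,t}|_X$ meets the tunnel of some trap. Indeed, any point can first be moved away from the boxes along a radius. From there, a path in a leaf of $\F$ reaches the interior of such a tunnel while avoiding the cylinders. By compactness, finitely many families of such paths suffice.

\medskip\noindent\emph{Step 2: the cylinders $C_j$.}
Only initial ends lie on $C_j$. So the monodromy of $\G_n^{s,t}$ there is at least that of $\G_n^s$. The latter is $\ge\id$ for $s=0,1$, and is the identity outside $I_j$ for all $s$.

Now take $t=t_0$ and let $n\to\infty$. The monodromy converges, uniformly in $s$, to a composition of the maps $\exp(t_0v_i)$, transported around the side by $\F$. This limit is $>\id$ on $I_j$. Hence for large $n$ the monodromy around every $C_j$ is $\ge\id$ along the path
\[
\Gamma=\big(\{0\}\times[0,t_0]\big)\cup\big([0,1]\times\{t_0\}\big)\cup\big(\{1\}\times[0,t_0]\big)
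\]
in the $(s,t)$-plane. \emph{We now fix such an $n$.} The constants below may depend on $n$, but not on $(s,t)$.

\medskip\noindent\emph{Step 3: the traps.}
Consider one trap. The foliation $\G_n^s$ extends across its cylinder, and we use a first integral to identify all vertical segments there with the axis. The auxiliary shears produce the monodromy $g^+g^-$. Here $g^-$ comes from the terminal ends, and is supported in a fixed compact set $A'\subset A$. The map $g^+\ge\id$ comes from the initial ends, and is supported away from $A$.

Choose a vector field $v\ge0$ compactly supported in $A$ and positive on $A'$. The maps $g^\pm$ are products of time-$(\pm t)$ maps of nonnegative vector fields depending smoothly on $(s,t)$. So there are constants $b,c>0$ with
\begin{equation}\label{eq:pm}
g^-\ge\exp(-tbv),\qquad g^+(z)\ge z+ct\quad\text{for }z\in I'.
\end{equation}

Let $h=h_{s,t}:J\to I'$ be the holonomy of $\G_n^{s,t}$ along the tunnel of the trap. The intervals $h^k(A)$, $k\ge0$, are pairwise disjoint. Let $\kappa$ be a Lipschitz constant for $\log h'$, uniform in $(s,t)$. Since $\sum_k|h^k(A)|\le|J|$, Denjoy's distortion estimate gives
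\[
\sup_A\,(h^k)'\le e^{\kappa|J|}\,|J|/|A| .
\]
So the vector fields $h^k_*v$ have disjoint supports, and they are bounded by a constant $b'$ independent of $k$. Choose an integer $N>bb'/c$. Shear along the tunnel of the trap by
\[
V=tb\sum_{k=0}^{N-1}\Big(1-\frac kN\Big)h^k_*v .
\]
The vector fields $V$ and $h_*V$ commute, and
\[
V-h_*V=tbv-\frac{tb}N\sum_{k=1}^Nh^k_*v .
\]
Put the base point just before the two consecutive ends. The new monodromy is then
\[
g^+\circ g^-\circ\exp(tbv)\circ e,
\]
where $e$ is supported in $h(J)$ and $e(z)\ge z-tbb'/N$. By~\eqref{eq:pm} this monodromy is $\ge\id$. For $t>0$ it is $>\id$ on $h(J)$.

The traps are disjoint, so we can do this for all of them at once, without affecting the other monodromies.

\medskip\noindent\emph{Step 4: positivity.}
All monodromies are now $\ge\id$ along $\Gamma$, and nothing has changed at $t=0$. Let $t>0$. From any point of $X$, follow a leaf of $\G_n^{s,t}$ until it first meets the tunnel of a trap. Then move in the $x$-direction to the terminal end. This path is still horizontal after the shears of Step~3, and it arrives at a height in $h(J)$. The flows of $V$ and $h_*V$ preserve $h(J)$, and the monodromy has no fixed point there. So the curve reached on the side of the box is not closed.

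Thus $\Gamma$ parametrizes a path of positive punctured foliations from $\G_n^0$ to $\G_n^1$. \qed

\section{Liouville structures from foliations}

We use three further results.
\begin{itemize}
\item (\cite{Bow,KR}.) The tangent plane field of a Lipschitz foliation without closed leaves is a uniform limit of positive contact structures, and of negative ones.
\item Homotopic homeomorphisms of a closed orientable aspherical $3$-manifold are isotopic, and smoothly so if they are diffeomorphisms. This follows from geometrization and~\cite{Wal,Sco,BO,GMT,Cerf}.
\item An endomorphism of a finitely generated, torsion-free, residually finite group is injective if its image has finite index~\cite{Hir}. Fundamental groups of closed $3$-manifolds are residually finite, by~\cite{Hem} and geometrization.
\end{itemize}

\subsection{Liouville thickenings and proof of Theorem~\ref{thm:A}}

Suppose first that $d\beta$ dominates $T\F$. Apply Theorem~\ref{thm:smooth} to the map $H^{-1}$ from a Lipschitz model to $\F$. Pushing forward contact approximations of the model gives faithful contact approximations $\xi^n_\pm$ of $\F$.

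Define $Z$ by $\iota_Z\mathrm{vol}=d\beta$. A plane field is dominated by $d\beta$ exactly when it is positively transverse to $Z$. Apply Theorem~\ref{thm:uniq} to the sequences $\xi^n_\pm$ and $\xi^{n+1}_\pm$. It shows that the class of $(\beta,\xi^n_-,\xi^n_+)$ is eventually constant. By the same theorem, this class does not depend on the faithful approximations. If $d\beta'$ also dominates $T\F$, then all convex combinations of $d\beta$ and $d\beta'$ dominate $\xi^n_\pm$ for large $n$. So the class does not depend on $\beta$ either, and we call it $\tr(\F)$.

By Lemma~\ref{lem:sullivan}, this defines $\tr$ in particular for topologically hypertaut Lipschitz foliations.

\begin{lem}\label{lem:nat}
In Theorem~\ref{thm:smooth}, assume that $\deg f=1$ and that $\F_1$ is hypertaut. With the coorientation given there, $f_n^*\tr(\F_1)=\tr(\F_0)$ for large $n$.
\end{lem}

\begin{proof}
Let $d\beta$ dominate $T\F_1$. For large $n$, the form $f_n^*d\beta$ dominates $T\F_0$. All contact approximations of $\F_0$ are faithful. So we can choose contact structures $\eta^n_\pm\in\mathcal V_n$ with $(f_n^*\beta,\eta^n_-,\eta^n_+)\in\tr(\F_0)$. Their images under $f_n$ are faithful approximations of $\F_1$. Hence the image of this triple lies in $\tr(\F_1)$ for large $n$.
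\end{proof}

Apply the lemma to a foliated homeomorphism which preserves coorientations and is isotopic to the identity. Then $f_n$ is smoothly isotopic to the identity. So a hypertaut foliation has the same class as every Lipschitz foliation isotopic to it. For a general topologically hypertaut $\F$, we can therefore define $\tr(\F)$ as the class of any Lipschitz foliation isotopic to $\F$. Both items of Theorem~\ref{thm:A} hold, and they force this definition. \qed

\subsection{Semi-conjugacies and proof of Theorem~\ref{thm:B}}

If $f:M\to M$ has nonzero degree, then the image of $f_*$ has finite index in $\pi_1(M)$. As $M$ is aspherical, this group is torsion-free, so $f_*$ is injective. It therefore suffices to treat a $\pi_1$-injective foliated map $f:M_0\to M_1$. By Theorem~\ref{thm:A}, we may replace both foliations by Lipschitz models.

Lift $f$ to the cover $\widehat M_1$ corresponding to the image of $f_*$. The lift is a homotopy equivalence, so $H_3(\widehat M_1)\ne0$ and the cover is finite. The class $\tr$ of the lifted foliation is the pullback of $\tr(\F_1)$. If $\deg f>0$, the theorem now follows from Theorem~\ref{thm:smooth} and Lemma~\ref{lem:nat}. If $\deg f<0$, reverse the orientation of $M_0$. This replaces a triple $(\beta,\xi_-,\xi_+)$ by $(-\beta,\xi_+,\xi_-)$, and hence replaces $\lambda_{\F_0}$ by $-(\iota\times\id)^*\lambda_{\F_0}$. Finally, if $f$ is a homeomorphism, then $\widetilde f$ is homotopic and hence isotopic to it. \qed

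\medskip
Corollary~\ref{cor:leaf} follows by applying Lemma~\ref{lem:realize} to Lipschitz models of the two foliations.

\section{Sharpness}

\subsection{Unfaithful approximations and proof of Theorem~\ref{thm:C}}

Below the Osgood threshold, any contact structures which share a transverse flow with a foliation approximate an isotopic copy of it.

\begin{thm}\label{thm:flex}
Let $\omega$ be a modulus with $\int_0^1ds/\omega(s)<\infty$. Let a foliation $\F$ and contact structures $\xi^1,\dots,\xi^k$, of any signs, be positively transverse to $Z$. There is a foliation $\F'$, topologically isotopic to $\F$ and positively transverse to $Z$, such that:
\begin{itemize}
\item the leaves of $\F'$ are smooth, and $T\F'$ is $\omega$-continuous;
\item for each $j$, the plane field $T\F'$ is a uniform limit of contact structures which are homotopic to $\xi^j$ through contact structures transverse to $Z$.
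\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:model}, we may assume that $\F$ is Lipschitz. The first two steps concern a single $\xi=\xi^j$.

\medskip\noindent\emph{Step 1: flat boxes.}
Choose finitely many disjoint disks transverse to $Z$, and a compact subset $\Sigma$ of their interiors which meets every orbit segment of time $1/2$. For small $c>0$, flowing these disks for times in $[-c,c]$ gives disjoint charts. Cover $\Sigma$ by open disks of radius $\delta$ centered on the lattice $\delta\mathbb Z^2$. Sort them into $25$ classes according to their centers modulo $5\delta$. Assign to these classes disjoint compact intervals in $(-c,c)$.

For small $\delta$, radial coordinates for $\xi$ about each center are defined for $r\le2\delta$ and for $w$ in the assigned interval, and these regions are disjoint. In each of them, replace $a$ by
\[
\big(1-t\,\chi_1(r)\chi_2(w)\big)\,a,\qquad 0\le t\le1 .
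\]
Here $\chi_1,\chi_2$ are cutoff functions with values in $[0,1]$. The first is nonincreasing and equals $1$ for $r\le\delta$, and the second equals $1$ on a subinterval. Since $a$ and $\partial_ra$ have the same sign, the resulting plane fields $\zeta_t$ are contact for $t<1$.

After rescaling $w$, we have $\zeta_1=\ker dw$ on small disjoint boxes $O_i=\Delta\times[-1,1]_w$. Their interiors meet every orbit segment of time $1$.

\medskip\noindent\emph{Step 2: collapsing everything else.}
Apply Lemma~\ref{lem:vert} to a function which is positive exactly on $\bigcup\Int O_i$. We get a smooth nondecreasing vertical map $P$, which moves points by time at most $1$. It collapses every vertical segment disjoint from $\bigcup\Int O_i$. So the compact set $B^j=P(M\setminus\bigcup\Int O_i)$ meets each orbit in a countable set.

Prolong $O_i$ by time $2$ in both directions to an immersed flow box. If $\delta$ is small, $\F$ has a first integral $u$ there with values in $(-1,1)$, such that $(x,y,u)$ are bi-Lipschitz coordinates. Define a vertical map $Q$ as follows. Outside the boxes, $Q=P$. For $(p,w)\in O_i$, let $Q(p,w)$ be the point over $p$ of height
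\[
u=\operatorname{median}\big\{\,u(P(p,-1)),\ w,\ u(P(p,1))\,\big\}.
\]
This agrees with $P$ on $\partial O_i$, so $Q$ is Lipschitz and nondecreasing. On the open set where $w$ lies strictly between the two other values, $Q$ sends plaques of $\zeta_1$ into plaques of $\F$. It sends the rest of $M$ into $B^j$.

\medskip\noindent\emph{Step 3: the foliation.}
Let $B=\bigcup_jB^j$. By Lemma~\ref{lem:osgood}, there is a smooth $m\ge0$ with zero set $B$ and $|dm|=O(\omega(m))$. Lemma~\ref{lem:vert} gives a smooth vertical map $H$ with $dH(Z)=emZ$, where $e>0$. It is strictly increasing along orbits, so it is a homeomorphism. Set $\F'=H(\F)$.

Use coordinates $(p,z)$ with $Z=\partial_z$, prolonged along the orbits, and write $H(p,z)=(p,h(p,z))$. Let $A(p,z)$ be the slope of $T\F$. The leaves of $\F'$ are smooth, and their slope at $H(p,z)$ is
\[
A'(p,z)=\partial_ph+em\,A .
\]
Hence $|\partial_zA'|=O(|dm|+m)=O(\omega(m))$. For $0<z_2-z_1\le1$, Jensen's inequality and the concavity of $\omega$ give
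\[
\int_{z_1}^{z_2}\omega(m)\,dz\ \le\ \omega\Big(\int_{z_1}^{z_2}m\,dz\Big)\ =\ O\Big(\omega\big(h(p,z_2)-h(p,z_1)\big)\Big).
\]
So $T\F'$ is $\omega$-continuous along vertical segments. Both $h$ and $A'$ are Lipschitz in $p$ for fixed $z$. It follows that $T\F'$ is $\omega$-continuous.

\medskip\noindent\emph{Step 4: the approximations.}
At a point of $B$, the differential $dH$ kills $Z$. It therefore sends all planes transverse to $Z$ to the same plane, namely that of $T\F'$. By Step~2, the differential of $H\circ Q$ sends $\zeta_1$ to $T\F'$ almost everywhere.

Write $H\circ Q=\phi_\sigma$. The function $\sigma$ is Lipschitz, and $1+Z\sigma\ge0$. By the previous paragraph, its derivative along $\zeta_1$ agrees almost everywhere with a continuous function. By Lemma~\ref{lem:moll}, the derivatives of the mollifications $\sigma_\epsilon$ along $\zeta_1$ converge uniformly to this function, and $1+Z\sigma_\epsilon\ge-o(1)$.

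Choose $\kappa>0$ small, and then $\epsilon$ small. Then $\psi=\phi_{(1-\kappa)\sigma_\epsilon}$ is a vertical diffeomorphism, and $\psi_*\zeta_1$ is close to $T\F'$. For $t<1$ close to $1$, the contact structure $\psi_*\zeta_t$ is the required approximation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Let $\xi^n\to T\F$ uniformly. A uniform limit of arcs of bounded speed tangent to $\xi^n$ is a Lipschitz arc, tangent to $T\F$ almost everywhere. In a chart, its vertical distance $d$ to the plaque through its initial point satisfies $|d'|=O(\omega(d))$. Osgood's uniqueness criterion gives $d=0$. So every approximation is faithful, and the statement follows from Theorem~\ref{thm:A}.

(2) Let $M$ be a fiberwise double cover of the unit tangent bundle of a closed oriented hyperbolic surface. Orient $M$ by the lift of the canonical contact structure. By Giroux~\cite[Th\'eor\`eme~3.1]{Gir}, $M$ carries positive contact structures $\xi_+$ and $\xi_+'$ transverse to the fibers, with maximal twisting numbers $-1$ and $-2$ along the fiber class. They are not contactomorphic, as the twisting number is an invariant of contactomorphisms of $M$~\cite[\S2]{Gir}.

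Let $\F$ be the lift of a weak foliation of the geodesic flow. It is smooth and transverse to the fibers. So is a sufficiently close negative contact approximation $\xi_-$. The Euler number is nonzero, so there is a connection form with nowhere vanishing curvature. For one choice $\beta$ of its sign, $d\beta$ dominates every plane field positively transverse to the fibers.

Apply Theorem~\ref{thm:flex} to $\F$ and $\xi_-,\xi_+,\xi_+'$, with $Z$ tangent to the fibers. The foliation $\F'$ is dominated by $d\beta$. Every neighborhood of $T\F'$ contains isotopic copies of all three contact structures. Construction~\ref{constr} yields Liouville domains with boundaries $(-M,\xi_-)\sqcup(M,\xi_+)$ and $(-M,\xi_-)\sqcup(M,\xi_+')$. These are not contactomorphic.
\end{proof}

\subsection{Degree zero and proof of Proposition~\ref{prop:zero}}

Let $\gamma_1,\gamma_2\subset T^3=\R^3/\mathbb Z^3$ be disjoint closed geodesics in the classes $(1,0,0)$ and $(1,3,0)$. Let $S$ be a surface of genus two with one boundary component. Form $M$ by replacing tubular neighborhoods $D^2\times\gamma_j$, trivialized by translation, with $S\times\gamma_j$. A smooth map $S\to D^2$ which identifies collars of the boundaries induces a map $\pi:M\to T^3$. By Mayer--Vietoris, $H_1(M)=H_1(T^3)\oplus H_1(S)^2$.

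The maps $p_0=x\circ\pi$ and $p_1=(x-y)\circ\pi$ are fibrations over $\R/\mathbb Z$ with connected fibers. Both have degree $1$ on $\gamma_1$. Their degrees on $\gamma_2$ are $1$ and $-2$. A constant vector field tangent to the fibers in $T^3$ extends over each copy of $S$ with total index $-4$. So the Euler classes of the two fibrations are Poincar\'e dual to
\begin{equation}\label{eq:euler}
-4(\gamma_1+\gamma_2)=-4\,(2,3,0)\qquad\text{and}\qquad-4(\gamma_1-\gamma_2)=12\,(0,1,0).
\end{equation}

Choose disjoint annuli $c_1\times[0,1]$ and $c_2\times[0,1]$ in $\Int S$ with connected complement. Let $h_1$ be an irrational rotation of $\R/\mathbb Z$, and let $h_2$ be an orientation-preserving diffeomorphism which is not a rotation. They have no common invariant probability measure. For $i\in\{0,1\}$, use $p_i$ to identify $S\times\gamma_1$ with $S\times\R/\mathbb Z$. Over the $j$-th annulus, replace the fibration by the trace, in the $[0,1]$-direction, of a fixed isotopy from $\id$ to $h_j$ which is stationary near its ends.

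This gives a smooth foliation $\F_i$. All of its leaves meet a circle $\{*\}\times\R/\mathbb Z$, on which $h_1$ and $h_2$ act as holonomy maps. Hence $\F_i$ is hypertaut. The first Chern class of $\lambda_{\F_i}$ is the Euler class of $\F_i$, which is given by~\eqref{eq:euler}. Its divisibility is $4$ for $i=0$ and $12$ for $i=1$. So $\lambda_{\F_1}$ is not deformation equivalent to $\pm\lambda_{\F_0}$.

Choose a map $q:S\to S$ with $1$-dimensional image, equal to $*$ near $\partial S$, as follows. It sends each annulus into itself preserving the $[0,1]$-coordinate, and it sends the closure of their complement into itself. Use $q$ on the first factor of $S\times\gamma_1$, and extend it to $M$ by the constant $*$. Then
\[
f=(q,p_0):M\longrightarrow S\times\R/\mathbb Z\subset M
\]
is a foliated map from $\F_0$ to $\F_1$, where the inclusion is the one defined by $p_1$. It has degree zero.

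It remains to make $f$ surjective. Cover $M$ by finitely many cylinders $C_k$ for $\F_1$, whose plaques are joined to an arc $\{*\}\times J_k$ by a continuous family of leafwise paths. Choose disjoint disks $\Delta_k\subset S$ on which $q=*$. Redefine $f$ on each plaque of $\Delta_k\times J_k$, relative to its boundary, so that it runs along the corresponding path and then covers the corresponding plaque of $C_k$. The new map is foliated and surjective, and it is homotopic to $f$. \qed

\appendix

\section{Technical lemmas}

We mollify a function on $M$ by splitting it with a fixed smooth partition of unity, and convolving each piece in a chart with a standard kernel $k_\epsilon\ge0$. The first lemma is a form of Friedrichs' commutator lemma.

\begin{lem}\label{lem:moll}
Let $X$ be a Lipschitz vector field, and let $w,v$ be continuous functions. Assume that $Xw\ge v$ along the orbits of $X$, in the integrated sense, or that $w$ is Lipschitz and $Xw\ge v$ almost everywhere. Then $Xw_\epsilon\ge v-o(1)$ uniformly. If $Xw=v$, then $Xw_\epsilon\to v$ uniformly.
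\end{lem}

\begin{proof}
In both cases $Xw\ge v$ as distributions; in the first, this uses that the flow of $X$ is bi-Lipschitz. By the Leibniz rule, we may work with one piece in one chart. There
\[
X(k_\epsilon*w)(p)-k_\epsilon*(Xw)(p)=\int w(q)\Big[\big(X(p)-X(q)\big)\cdot\nabla k_\epsilon(p-q)+k_\epsilon(p-q)\operatorname{div}X(q)\Big]dq .
\]
The bracket is supported in $B(p,\epsilon)$, has integral zero, and is bounded in $L^1$. So the right-hand side is bounded by a constant times the oscillation of $w$ on $B(p,\epsilon)$.
\end{proof}

\begin{lem}\label{lem:vert}
Let $m\ge0$ be a smooth function which does not vanish identically on any orbit segment of $Z$ of time $1$. There are smooth functions $\tau$ and $e>0$ with $|\tau|\le1$ and $1+Z\tau=em$.
\end{lem}

\begin{proof}
Let $k\ge0$ be a smooth even function on $\R$, positive exactly on $(-1,1)$. Parametrize an orbit by time. Along it, set
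\[
\bar m=k*m>0,\qquad e=k*(1/\bar m),\qquad q(a,b)=k(a-b)\,m(a)/\bar m(b).
\]
Then $\int q\,da=1$ and $\int q\,db=e(a)m(a)$. Define
\[
\tau(z)=\iint_{a<z<b}q\ -\iint_{b<z<a}q .
\]
Both terms lie in $[0,1]$, and $\tau'=em-1$. These formulas are invariant under time translation and involve only bounded times. So they define smooth functions on $M$.
\end{proof}

\begin{lem}\label{lem:osgood}
Let $\omega$ be a modulus with $\int_0^1ds/\omega(s)<\infty$. Every closed set $B\subset M$ is the zero set of a smooth function $m\ge0$ with $|dm|=O(\omega(m))$.
\end{lem}

\begin{proof}
For small $s>0$, set $\omega_1(s)=\min\{\omega(s),s\log^2s\}$ and $\omega_2(s)=\int\omega_1(ts)\,k(t)\,dt$, where $k\ge0$ is a bump function on $(1/2,1)$ with integral $1$. Then $\omega_2$ is smooth, $\omega_1(s/2)\le\omega_2(s)\le\omega(s)$, and $s^j\omega_2^{(j)}(s)=O(s\log^2s)$ for every $j$. In particular $1/\omega_2$ is integrable near $0$.

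Let $\varrho$ be the inverse of $s\mapsto\int_0^s1/\omega_2$. Then $\varrho'=\omega_2(\varrho)$, and by induction $\varrho^{(j)}=O(\varrho\log^{2j}\varrho)$. So $\varrho$ is smooth up to $0$. Take $m=\varrho\circ b$, where $b\ge0$ is a small smooth function with zero set $B$.
\end{proof}

\begin{thebibliography}{GMT03}
\small

\bibitem[Alt95]{Alt} S.~Altschuler, \emph{A geometric heat flow for one-forms on three-dimensional manifolds}, Illinois J. Math. 39 (1995).

\bibitem[BO91]{BO} M.~Boileau and J.-P.~Otal, \emph{Scindements de Heegaard et groupe des hom\'eotopies des petites vari\'et\'es de Seifert}, Invent. Math. 106 (1991).

\bibitem[BF03]{BF} C.~Bonatti and J.~Franks, \emph{A H\"older continuous vector field tangent to many foliations}, arXiv:math/0303291.

\bibitem[Bow16]{Bow} J.~Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. 26 (2016).

\bibitem[BC26]{BC} J.~Bowden and V.~Colin, \emph{On the finiteness of Anosov flows on $3$-manifolds via contact geometry}, arXiv:2609.03700.

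\bibitem[BM25]{BM} J.~Bowden and T.~Massoni, \emph{Topological invariance of Liouville structures for taut foliations and Anosov flows}, with an appendix by T.~Barthelm\'e, S.~Fenley and R.~Potrie, arXiv:2510.15325.

\bibitem[Cal01]{Cal1} D.~Calegari, \emph{Leafwise smoothing laminations}, Algebr. Geom. Topol. 1 (2001).

\bibitem[Cal07]{Cal2} D.~Calegari, \emph{Foliations and the geometry of $3$-manifolds}, Oxford University Press, 2007.

\bibitem[Can93]{Can} A.~Candel, \emph{Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).

\bibitem[Cer68]{Cerf} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem[CKR19]{CKR} V.~Colin, W.~Kazez and R.~Roberts, \emph{Taut foliations}, Comm. Anal. Geom. 27 (2019).

\bibitem[DKN07]{DKN} B.~Deroin, V.~Kleptsyn and A.~Navas, \emph{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. 199 (2007).

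\bibitem[DE86]{DE} A.~Douady and C.~Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986).

\bibitem[Eli04]{Eli} Y.~Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. 8 (2004).

\bibitem[ET98]{ET} Y.~Eliashberg and W.~Thurston, \emph{Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem[GMT03]{GMT} D.~Gabai, R.~Meyerhoff and N.~Thurston, \emph{Homotopy hyperbolic $3$-manifolds are hyperbolic}, Ann. of Math. 157 (2003).

\bibitem[Gir01]{Gir} E.~Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001), 218--262.

\bibitem[GS26]{GS} R.~Gu and Y.~Shi, \emph{The Teichm\"uller space of a $3$-dimensional Anosov flow}, arXiv:2602.04249.

\bibitem[Hem87]{Hem} J.~Hempel, \emph{Residual finiteness for $3$-manifolds}, in Combinatorial group theory and topology, Ann. of Math. Stud. 111, 1987.

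\bibitem[Hir77]{Hir} R.~Hirshon, \emph{Some properties of endomorphisms in residually finite groups}, J. Austral. Math. Soc. Ser. A 24 (1977).

\bibitem[KR17]{KR} W.~Kazez and R.~Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. 21 (2017).

\bibitem[Li02]{Li} T.~Li, \emph{Laminar branched surfaces in $3$-manifolds}, Geom. Topol. 6 (2002).

\bibitem[Mas24]{Mas} T.~Massoni, \emph{Taut foliations and contact pairs in dimension three}, arXiv:2405.15635.

\bibitem[Mas26]{Sur} T.~Massoni, \emph{Taut foliations through a contact lens}, arXiv:2608.29989.

\bibitem[MZ26]{MZ} T.~Massoni and J.~Zung, \emph{Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.

\bibitem[Sac65]{Sac} R.~Sacksteder, \emph{Foliations and pseudogroups}, Amer. J. Math. 87 (1965).

\bibitem[Sco85]{Sco} P.~Scott, \emph{Homotopy implies isotopy for some Seifert fibre spaces}, Topology 24 (1985).

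\bibitem[Sol82]{Sol} V.~Solodov, \emph{Components of topological foliations}, Mat. Sb. 119 (1982).

\bibitem[Sul76]{Sul} D.~Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976).

\bibitem[Vog16]{Vog} T.~Vogel, \emph{On the uniqueness of the contact structure approximating a foliation}, Geom. Topol. 20 (2016).

\bibitem[Wal68]{Wal} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).

\end{thebibliography}

\end{document}
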